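# The Black–Scholes equation with bubbles, without parabolic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekström and Tysk proved that option prices in a local volatility model are classical solutions of the Black–Scholes equation, even when the stock price is a strict local martingale. We give a direct proof under the same hypotheses. It uses one coupling and one comparison with a Gaussian variable. It needs no Schauder estimates, no existence theorem for parabolic equations, and no approximation of the payoff. We also give short proofs of the other four theorems of their paper, including the European and American convexity theorems, without assuming their bubble-free versions.

## 1. Introduction

### Setting and results

Let $Q=(0,\infty)\times[0,T)$ and $\overline Q=[0,\infty)\times[0,T]$. Every volatility function is assumed to satisfy Hypothesis 2.1 of Ekström and Tysk [8]:

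> **(H)** The function $\alpha$ is continuous and strictly positive on $(0,\infty)\times[0,T]$. For each compact $J\subset(0,\infty)$ there is a constant $C$ such that $|\alpha(x,t)-\alpha(y,t)|^2\le C|x-y|$ for $x,y\in J$ and $t\in[0,T]$.

There is no growth condition and no Hölder condition in time. Let $X$ be the unique strong solution of
$$dX_s=\alpha(X_s,s)\,dW_s,\qquad X_t=x,$$
absorbed at $0$. It is a strong Markov process and a nonnegative continuous local martingale.

A *payoff* is a continuous function $g:[0,\infty)\to\mathbb R$ of at most linear growth. Put
$$u(x,t)=E_{x,t}\,g(X_T),\qquad \mathcal Lv=v_t+\tfrac12\alpha^2v_{xx}.$$
We say that $v$ *has data $g$* if $v\in C(\overline Q)\cap C^{2,1}(Q)$, $v(\cdot,T)=g$ and $v(0,\cdot)=g(0)$. It is a *classical solution* if also $\mathcal Lv=0$ on $Q$.

The central result of [8] is its Theorem 3.2.

**Theorem 1.** *For every payoff $g$, the price $u$ is a classical solution of at most linear growth.*

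The remaining theorems of [8] are Theorems 4.3, 5.1, 6.1 and 4.1. They are contained, in that order, in the next statement. Call $v$ *sublinear* if $\sup_t|v(x,t)|=o(x)$ as $x\to\infty$.

**Theorem 2.**

**(a)** *If $g$ is sublinear, then $u$ is the unique sublinear classical solution.*

**(b)** *If $g$ is concave and bounded below, then $u$ is concave in $x$ and nonincreasing in $\alpha$. If $g$ is convex and bounded above, then $u$ is convex in $x$ and nondecreasing in $\alpha$.*

**(c)** *Let instead $dX_s=rX_s\,ds+\alpha(X_s,s)\,dW_s$, with $r$ constant. For every convex payoff $g$, the American price*
$$U(x,t)=\sup_{t\le\tau\le T}E_{x,t}\,e^{-r(\tau-t)}g(X_\tau),$$
*where $\tau$ ranges over stopping times, is convex in $x$ and nondecreasing in $\alpha$.*

**(d)** *In the driftless model, suppose that $\alpha^2(x,t)\ge\varepsilon x^\eta$ for $x\ge1/\varepsilon$, where $\varepsilon>0$ and $q=\eta-2>0$. Then on $Q$ we have $E_{x,t}X_T<x$, so $X$ is a strict local martingale. Moreover,*
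$$E_{x,t}X_T\le\frac\eta q\,k(t),\qquad k(t)=\frac1\varepsilon+\Big(\frac{\varepsilon q^2(T-t)}2\Big)^{-1/q}.$$

Part (d) is slightly stronger than [8, Theorem 4.1]. That theorem gives the bound $o(x^\delta)$ for every $\delta>0$, and boundedness only for $\eta>3$. Boundedness in time-homogeneous models is studied in [2, Section 3].

### Previous proofs

The proof of Theorem 1 in [8] first establishes continuity for stopped processes, using the pathwise comparison theorem. It then invokes the theorem of Janson and Tysk [13, Theorem 2.7] that a continuous stochastic solution is classical, which rests on Schauder theory. Three monotone limits follow, each requiring interior Schauder estimates. They pass to killed processes, then to concave payoffs, and finally, through differences of concave functions, to general payoffs.

Later work weakens the spatial regularity of $\alpha$ when $\alpha$ does not depend on time. Chen, Huang, Song and Zhu [3] allow any Hölder exponent, using a parabolic existence theorem and viscosity techniques. Ekström, Janson and Tysk [9] and Ruf [17] obtain interior regularity for merely continuous coefficients, the latter by spectral theory. These results do not cover time-dependent $\alpha$.

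For true martingales, Hobson [11] proved preservation of convexity by coupling three independent copies of $X$. Lowther [15] gave a concise martingale form of that argument. For bubbles, [8] uses truncation to reduce to the bubble-free theory, such as [7, 12]. I have not had access to the text of the recent preprint [18], whose title concerns martingale diffusions.

### What is new

The contribution is the method of proof.

- **Theorem 1.** We treat $u$ directly, for all payoffs at once. Steps 1 and 2 below prove continuity. If one accepts [13, Theorem 2.7], as [8] does, these two short steps replace the entire original proof. Steps 3–5 then replace that citation as well, by iterating one elementary inequality.
- **European options.** The three-copy argument works directly for strict local martingales. Although the supremum of one copy need not be integrable, the minimum of the suprema of two independent copies is.
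- **American options.** Subtracting the linear part of the payoff replaces the two cases and the double limit in [8].

Several ideas are borrowed. Obtaining regularity by coupling is classical; see [14, 5]. Freezing a coefficient and estimating finite differences is the method of Fournier and Printems [10] and Debussche and Romito [6] for constructing densities; see also [16]. Here it is applied in the starting point and iterated up to two derivatives. The identities in Step 4 are those behind Marchaud's inequality. The uniqueness argument is the standard one, as in [1]. Bermudan approximation is used as in [7], and the role of the asymptotic slope of the payoff is familiar from Cox and Hobson [4].

### Tools

We use only textbook probability. In particular, for every stopping time $\sigma\in[t,T]$ and every $\lambda>0$, the supermartingale and strong Markov properties give
$$EX_\sigma\le x,\qquad P\big(\sup_sX_s\ge\lambda\big)\le x/\lambda, \tag{1}$$
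$$u(X_\sigma,\sigma)=E[g(X_T)\mid\mathcal F_\sigma]. \tag{2}$$
*Independent copies* are solutions driven by independent Brownian motions, possibly from different starting points. Both (1) and (2) hold in their joint filtration.

## 2. Proof of Theorem 1

By (1), $|u(x,t)|\le C(1+x)$.

Fix compact intervals $I,J\subset(0,\infty)$ with $I$ in the interior of $J$. On $J\times[0,T]$, the function $u$ is bounded and $c\le\alpha\le C$. Positive constants $c,C$ may change from line to line and may depend on the compact sets in use.

Start $X$ at $(y,t)$ with $y\in I$, and let $\rho$ be its hitting time of $\partial J$. For $t'=t+\delta^2\le T$, put $\xi=X_{t'\wedge\rho}$. The Burkholder–Davis–Gundy and Markov inequalities give
$$E|\xi-y|^4\le C\delta^4,\qquad P(\rho\le t')\le C\delta^4. \tag{3}$$
Since $u(y,t)=Eu(\xi,t'\wedge\rho)$ by (2), it follows that
$$u(y,t)=Eu(\xi,t')+O(\delta^4). \tag{4}$$

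### Step 1. Continuity at the boundary

Let $(x,t)\to(x_0,t_0)$, where $x_0=0$ or $t_0=T$. Since $EX_T\le x$,
$$E|X_T-x|\le2E(x-X_T)^+.$$
The right side tends to $0$. If $x_0=0$, this is because it is at most $2x$. If $x_0>0$ and $t_0=T$, it is $O(\sqrt{T-t})$ by (3).

For each $\epsilon>0$, continuity and linear growth give $|g(y)-g(x_0)|\le\epsilon+C_\epsilon|y-x_0|$ for all $y\ge0$. Hence $u(x,t)\to g(x_0)$.

### Step 2. Continuity in the interior

Fix $T_0<T$. Start independent copies $X,Y$ at time $t\le T_0$ from points $x<y$ of $I$. Let $\sigma$ be the first time that they meet, that one of them hits $\partial J$, or that the time is $T$.

Up to $\sigma$, the difference $D=Y-X$ is a martingale with values in $[0,|J|]$. Its quadratic variation grows at rate at least $c$. Therefore
$$c\,E(\sigma-t)\le ED_\sigma^2\le|J|\,ED_\sigma=|J|(y-x).$$
The variable $(X_\sigma-x)^2+(Y_\sigma-y)^2+(\sigma-t)$ has expectation at most $CE(\sigma-t)$. On $\{X_\sigma\ne Y_\sigma\}$ it is at least $\min\{\operatorname{dist}(I,\partial J)^2,\,T-T_0\}$. By (2) and Markov's inequality,
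$$|u(y,t)-u(x,t)|\le C\,P(X_\sigma\ne Y_\sigma)\le C(y-x).$$

Thus $u$ is Lipschitz in $x$ on every compact rectangle in $Q$. On such rectangles, (3) and (4) now give $|u(x,t)-u(x,t')|\le C\sqrt{t'-t}$. Together with Step 1, this proves $u\in C(\overline Q)$.

### Step 3. Comparison with a Gaussian

For $0\le\theta<1$, consider the property

> **(R$_\theta$)** On each compact rectangle in $Q$, $\ |u_x(y,t)-u_x(z,t)|\le C|y-z|^\theta$.

For $\theta=0$, we interpret $u_x$ as a bounded version of the almost-everywhere derivative. So (R$_0$) holds by Step 2.

Write $\Delta_hu(x,t)=u(x+h,t)-u(x,t)$. We claim that (R$_\theta$) implies, locally uniformly on $Q$ as $h\downarrow0$,
$$\Delta_h^ku=O\big(h^{k(2\theta+3)/(2k+1)}\big),\qquad k=2,3. \tag{5}$$

Let $[x,x+3h]\subset I$ and $t\le T_0$. Choose $\delta=h^{2k/(2k+1)}$. For small $h$, we have $h\le\delta\le 1$ and $t'=t+\delta^2\le(T_0+T)/2$.

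Let $f$ be $u(\cdot,t')$ multiplied by a fixed smooth cutoff that equals $1$ on $J$ and has compact support in $(0,\infty)$. Then $|f'(a)-f'(b)|\le C|a-b|^\theta$ on $\mathbb R$. Freeze the volatility at $x$ by setting
$$N=\int_t^{t'}\alpha(x,s)\,dW_s,\qquad \varphi(y)=Ef(y+N).$$
The variable $N$ is centred Gaussian, with variance between $c\delta^2$ and $C\delta^2$.

*The function $\varphi$ is close to $u(\cdot,t)$.* Start $X$ at $(y,t)$, where $y\in[x,x+3h]$, and put $G=y+N$. We have
$$\big|\alpha(X_s,s)1_{\{s<\rho\}}-\alpha(x,s)\big|^2\le C|X_{s\wedge\rho}-x|.$$
Before $\rho$ this is (H). From $\rho$ onwards it holds because $|X_\rho-x|\ge\operatorname{dist}(I,\partial J)$.

For $s\le t'$, the right side has expectation $O(\delta)$, by (3) and $|y-x|\le3\delta$. Itô's isometry therefore gives $E(\xi-G)^2\le C\delta^3$. Also $E(\xi-G)=0$. By Cauchy–Schwarz,
$$
\begin{aligned}
|Ef(\xi)-Ef(G)|&=\big|E[f(\xi)-f(G)-f'(y)(\xi-G)]\big|\\
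&\le C\,E\big[(|\xi-y|+|N|)^\theta\,|\xi-G|\big]\le C\delta^{\theta+3/2}.
\end{aligned}
$$
With (4), this shows that $u(y,t)=\varphi(y)+O(\delta^{\theta+3/2})$ on $[x,x+3h]$.

*The function $\varphi$ is smooth.* Let $p$ be the density of $N$. Since $\int p^{(k-1)}=0$, Gaussian scaling gives
$$|\varphi^{(k)}(y)|=\Big|\int\big(f'(y-z)-f'(y)\big)\,p^{(k-1)}(z)\,dz\Big|\le C\delta^{\theta+1-k}.$$

Combining the two estimates,
$$|\Delta_h^ku(x,t)|\le C\delta^{\theta+3/2}+Ch^k\delta^{\theta+1-k}.$$
Since $h^k=\delta^{k+1/2}$, both terms have the order stated in (5).

### Step 4. Two space derivatives

The operator identity $\Delta_{2h}=2\Delta_h+\Delta_h^2$ gives
$$\frac{\Delta_{2h}}{2h}-\frac{\Delta_h}{h}=\frac{\Delta_h^2}{2h},\qquad
\frac{\Delta_{2h}^2}{(2h)^2}-\frac{\Delta_h^2}{h^2}=\frac{(4+\Delta_h)\Delta_h^3}{4h^2}. \tag{6}$$
If the difference quotients $h^{-j}\Delta_h^ju$ converge locally uniformly along a sequence $h\to0$, then their limit is jointly continuous. For each $t$ it is the distributional derivative $\partial_x^ju(\cdot,t)$, and hence also the classical one.

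Assume (R$_\theta$), and put $\theta'=(4\theta+1)/5$. For $k=2$, (5) reads $\Delta_h^2u=O(h^{1+\theta'})$. Sum the first identity in (6) over the step sizes $h/2,h/4,\dots$. The series converges geometrically, so $u_x$ exists and
$$u_x=h^{-1}\Delta_hu+O(h^{\theta'}).$$
Applying $\Delta_h$ gives $\Delta_hu_x=O(h^{\theta'})$. Thus (R$_\theta$) implies (R$_{\theta'}$).

Since $1-\theta'=\frac45(1-\theta)$, finitely many repetitions starting from (R$_0$) give (R$_\theta$) with $\theta>5/6$. For this $\theta$ and $k=3$, the exponent in (5) is $(6\theta+9)/7>2$. The second identity in (6) then shows that $h^{-2}\Delta_h^2u$ converges locally uniformly along $h=2^{-n}$. Hence $u_{xx}$ exists and is jointly continuous on $Q$.

### Step 5. The equation

Apply Itô's formula to the $C^2$ function $u(\cdot,t')$ in (4):
$$u(y,t)-u(y,t')=\tfrac12E\int_t^{t'\wedge\rho}\alpha^2(X_s,s)\,u_{xx}(X_s,t')\,ds+O\big((t'-t)^2\big).$$
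Divide by $t'-t$ and let $t'\downarrow t$. By bounded convergence, $u$ has right time derivative $-\frac12\alpha^2u_{xx}$. A continuous function with a continuous right derivative is $C^1$. Thus $u\in C^{2,1}(Q)$ and $\mathcal Lu=0$. ∎

## 3. Proof of Theorem 2

### (a) Uniqueness

A continuous function $v$ on $\overline Q$ is sublinear exactly when, for every $\epsilon>0$, it satisfies a bound $|v(x,t)|\le\epsilon x+C_\epsilon$. By (1), $u$ inherits these bounds from $g$. Moreover, for such a $v$, any stopping time $\sigma$ and any event $A$,
$$E\big[|v(X_\sigma,\sigma)|1_A\big]\le\epsilon x+C_\epsilon P(A). \tag{7}$$
So the family $\{v(X_\sigma,\sigma)\}_\sigma$ is uniformly integrable.

For $(x,t)\in Q$ and large $n$, let $\sigma_n$ be the minimum of $T-1/n$ and the exit time of $X$ from $(1/n,n)$. These times increase to the minimum of $T$ and the absorption time. Hence $v(X_{\sigma_n},\sigma_n)\to g(X_T)$ for every $v$ with data $g$.

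If $v$ is a sublinear classical solution, Itô's formula and (7) give
$$v(x,t)=Ev(X_{\sigma_n},\sigma_n)\longrightarrow u(x,t).$$
This proves (a). ∎

Using Fatou's lemma in place of (7), the same argument gives, for any payoff $g$:
$$v\text{ has data }g,\quad v\ge0,\quad\mathcal Lv\le0\quad\Longrightarrow\quad v\ge u. \tag{8}$$

### (b) European options

By changing sign and adding a constant, we may assume that $g$ is concave and nonnegative. It is then nondecreasing.

*Concavity.* By monotone convergence along $g\wedge n$, and by scaling, we may assume $0\le g\le1$ for this part.

First, $u$ is nondecreasing in $x$. Indeed, stop independent copies from $x<y$ when they meet or at $T$. Then (2) gives
$$u(y,t)-u(x,t)=E\big[g(Y_T)-g(X_T);\ \text{no meeting}\big]\ge0.$$

Now start independent copies $X,Y,Z$ at time $t$ from $x<y<z$. Following [11, 15], put
$$M_s=(Z_s-Y_s)\big(u(Y_s,s)-u(X_s,s)\big)-(Y_s-X_s)\big(u(Z_s,s)-u(Y_s,s)\big).$$
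We must show that $M_t\ge0$.

On expanding, the terms $Y_su(Y_s,s)$ cancel. By (2) and the continuity of $u$, each remaining term is a product of two independent continuous local martingales. So $M$ is a local martingale.

Let $\sigma$ be the first meeting time of two copies, or $T$ if there is none. At a meeting, $M_\sigma=0$. Otherwise $M_\sigma\ge0$, by concavity of $g$.

For $s\le\sigma$ the copies are ordered, so the first product in $M_s$ is nonnegative. Writing $Y^*,Z^*$ for the suprema over $[t,T]$, we get
$$M_s\ge-Y_s\ge-(Y^*\wedge Z^*).$$
By independence and (1),
$$E(Y^*\wedge Z^*)\le\int_0^\infty\min\{1,yz/\lambda^2\}\,d\lambda=2\sqrt{yz}<\infty.$$
Fatou's lemma along a localizing sequence now gives $M_t\ge EM_\sigma\ge0$.

*Monotonicity in $\alpha$.* Let $\alpha_1\le\alpha_2$, with prices $u_1,u_2$ and operators $\mathcal L_1,\mathcal L_2$. By Theorem 1 and concavity,
$$\mathcal L_2u_1=\tfrac12(\alpha_2^2-\alpha_1^2)\,\partial_x^2u_1\le0.$$
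Hence $u_1\ge u_2$ by (8). ∎

### (c) American options

The process $e^{-rs}X_s$ is driftless, with volatility function $e^{-rs}\alpha(e^{rs}x,s)$. This function satisfies (H) and increases with $\alpha$.

Let $\mathcal K$ be the set of convex payoffs that are bounded above. By Theorem 1 and (b), the positive operators
$$P_{s,s'}f(x)=e^{-r(s'-s)}E_{x,s}f(X_{s'})$$
map $\mathcal K$ into itself and are nondecreasing in $\alpha$ on $\mathcal K$.

Let $\gamma=\lim_{x\to\infty}g(x)/x$ and $f(x)=g(x)-\gamma x$. Then $f$ is convex and sublinear. It is therefore nonincreasing, so $f\in\mathcal K$.

Put $F_s=e^{-r(s-t)}f(X_s)$. Since $EX_\tau\le e^{|r|T}x$, the estimate (7) shows that $\{F_\tau\}_\tau$ is uniformly integrable. By path continuity,
$$\tau_n\to\tau\ \text{a.s.}\quad\Longrightarrow\quad EF_{\tau_n}\to EF_\tau. \tag{9}$$

We claim that
$$U(x,t)=\gamma x+\sup_\tau EF_\tau. \tag{10}$$
It is enough to consider $\gamma\ge0$. If $\gamma<0$, which cannot occur for the nonnegative payoffs of [8], see the last paragraph of this proof.

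The inequality $\le$ in (10) follows from $Ee^{-r(\tau-t)}X_\tau\le x$. For the reverse inequality, fix $\tau$ and put $\tau_n=\tau\wedge\inf\{s\ge t:X_s\ge n\}$. Then $Ee^{-r(\tau_n-t)}X_{\tau_n}=x$, so $U(x,t)\ge\gamma x+EF_{\tau_n}$. Now apply (9).

Next restrict $\tau$ to the grid $t_j=t+j(T-t)/n$. By backward induction, the restricted supremum of $EF_\tau$ is $w_0(x)$, where
$$w_n=f,\qquad w_j=\max\{f,\ P_{t_j,t_{j+1}}w_{j+1}\}.$$
Inductively, each $w_j$ belongs to $\mathcal K$ and is nondecreasing in $\alpha$. Rounding any stopping time up to the grid and using (9), we see that $w_0(x)\to\sup_\tau EF_\tau$ as $n\to\infty$. Convexity and monotonicity in $\alpha$ pass to this limit, and then to $U$ by (10).

Finally, if $\gamma<0$, then $g\in\mathcal K$, and we run the same recursion with $g$ in place of $f$. If $\tau_n\ge\tau$ are the rounded times, the supermartingale property and Fatou's lemma give $Ee^{-r\tau_n}X_{\tau_n}\to Ee^{-r\tau}X_\tau$. Together with (9), this shows that the grid values converge directly to $U$. ∎

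### (d) Strict local martingales

Let $w(z)=\eta(\eta-1)(1-1/z)z^{-\eta}$ for $z\ge1$, and $w(z)=0$ for $z<1$. This is a continuous probability density with mean $\eta/q$. Put
$$H(z)=\int_1^\infty(z\wedge y)\,w(y)\,dy.$$
Then $H(z)=z$ on $[0,1]$, $\ 0\le H\le\eta/q$ and $H''=-w$. Since $y^\eta w(y)$ is nondecreasing and $\int_1^\infty y^{1-\eta}dy=1/q$,
$$0\le H(z)-zH'(z)=\int_0^zy\,w(y)\,dy\le z^\eta w(z)/q.$$

The function $k$ in the statement satisfies $k\ge1/\varepsilon$ and $0<k'\le\frac12\varepsilon q\,k^{\eta-1}$. Also $k(t)\to\infty$ as $t\uparrow T$.

Set $v(x,t)=k(t)H(z)$, where $z=x/k(t)$. For $z\le1$ we have $v=x$ and $\mathcal Lv=0$. In particular, $v$ extends to a function with data $g(x)=x$. For $z>1$ we have $\alpha^2\ge\varepsilon k^\eta z^\eta$, so
$$\mathcal Lv=k'\,(H-zH')-\frac{\alpha^2w}{2k}\le z^\eta w(z)\Big(\frac{k'}q-\frac\varepsilon2k^{\eta-1}\Big)\le0.$$
By (8), $m(x,t):=E_{x,t}X_T\le v(x,t)\le\eta k(t)/q$.

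It remains to show that $m(x,t)<x$ at every point of $Q$. Fix $T_0\in(t,T)$ and $L>\max\{x,\eta k(T_0)/q\}$. Let $\sigma$ be the minimum of $T_0$ and the exit time from $(x/2,L)$.

By the Dambis–Dubins–Schwarz theorem, $X=x+B_{\langle X\rangle}$ for a Brownian motion $B$. Before $\sigma$, the clock $\langle X\rangle$ grows at rate at least some $c>0$. With positive probability, $B$ hits $L-x$ before it hits $-x/2$ and before time $c(T_0-t)$. Hence $P(X_\sigma=L)>0$.

Now $m(X_\sigma,\sigma)\le X_\sigma$ by (1), and the inequality is strict on $\{X_\sigma=L\}$ by the choice of $L$. Thus (2) gives $m(x,t)<EX_\sigma=x$. ∎
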